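\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\proj}[1]{\mathbb{P}^{#1}}
\newcommand{\mani}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sym}{\mathit{Sym}}

\begin{document}

\title[Embedding Supermanifolds over $\mathbb{P}^2$]{An Elementary Proof of the Embedding Theorem for Supermanifolds over $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cacciatori, Noja and Re that, for every $k\gg0$, the global sections of $\Sym^k\cT_\mani$ embed the supermanifold $\mani=\proj2_\omega(\cF_\mani)$ into a super Grassmannian. Instead of obtaining sections from vanishing theorems, we write them down. Constant vector fields on an affine plane vanish along the line at infinity, so their lifts to $\mani$ do the same up to a nilpotent error, and long products of such lifts extend to all of $\mani$. The argument gives a bound for $k$ in terms of finitely many pole orders. We compute this bound for decomposable $\cF_\mani$, where it has the correct order of growth.
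\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the supermanifolds $\proj2_\omega(\cF_\mani)$ of dimension $2|2$ studied by Cacciatori, Noja and Re in \cite{CNR}. They showed that the non-projected ones do not embed into any projective superspace. Their main result, \cite[Theorem 6.1]{CNR}, is that each sufficiently high symmetric power of the tangent sheaf nevertheless embeds $\proj2_\omega(\cF_\mani)$ into a super Grassmannian. We give a new proof of this statement, Theorem \ref{main} below, for all $\cF_\mani$ and all $\omega$.

The proof in \cite{CNR} is cohomological. It lifts sections from $\proj2$ and from an intermediate superscheme by means of asymptotic vanishing theorems. It then verifies an embedding criterion on sub-superschemes of length two, by further vanishing statements involving ideals of points. Afterwards, Noja \cite{Noja} worked out an explicit embedding for $\cF_\mani=\Pi\cO_{\proj2}(-1)\oplus\Pi\cO_{\proj2}(-2)$; this is the earlier work closest in spirit to ours. In another direction, Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite[\S4.9]{BHP} characterised the existence of some embedding into a super Grassmannian through $\mathbb{A}^{0|n}$-fibrations with projective total space, a point of view developed in \cite{Pol}.

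Our proof needs no vanishing theorem and no theory of ample bundles. It rests on the following observation. Over a standard affine chart, the tangent sheaf is generated by vector fields which, near the line at infinity $\{t=0\}$, have the form
\[
t\cdot(\text{regular})+(\text{error with a pole}),
\]
and the product of any five errors is zero in the symmetric algebra. In a product of $k$ generators, the contribution of the poles therefore stays bounded while the power of $t$ grows with $k$. For large $k$ these products are global sections, even after multiplication by a coordinate of the chart. The coordinates are then ratios of global sections, and the embedding follows. This last step is borrowed from the classical proof that an ample line bundle has a very ample power, see \cite[Chapter II, Theorem 7.6]{Har}.

We choose the generators in Section \ref{sec:fields} and prove the theorem in Section \ref{sec:embedding}. Section \ref{sec:example}, which is not needed for the proof, evaluates the resulting bound on $k$ in a family of examples.

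\medskip
\noindent\emph{Conventions.} We work over $\mathbb{C}$ and follow \cite{Manin} for the foundations. For a supermanifold $\mani$, we write $\cJ_\mani\subset\cO_\mani$ for the ideal generated by the odd functions, $\cF_\mani=\cJ_\mani/\cJ_\mani^2$ for the fermionic sheaf and $\cT_\mani$ for the tangent sheaf. Symmetric powers are understood in the super sense, and \emph{products of vector fields are always taken in the symmetric algebra} $\Sym\,\cT_\mani$.

The \emph{value} $v(x)$ of a section $v$ of a locally free sheaf $\cE$ is its image in $\cE_x/\mathfrak{m}_x\cE_x$, where $\mathfrak{m}_x$ is the maximal ideal of $\cO_{\mani,x}$. As in \cite{CNR}, a morphism from a compact supermanifold is an \emph{embedding} if it is injective on points and its differential is injective on every tangent superspace; it is then an isomorphism onto a closed sub-supermanifold. Algebraic sections are called \emph{regular}. Finally, $[X_0:X_1:X_2]$ are homogeneous coordinates on $\proj2$, and $\cU_i=\{X_i\neq0\}$.

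\section{Vector Fields on $\proj2_\omega(\cF_\mani)$}\label{sec:fields}

We first recall what $\mani=\proj2_\omega(\cF_\mani)$ is, see \cite[Chapter 4, \S2]{Manin} and \cite[Definition 3.1]{CNR}. One starts from a locally free sheaf $\cF_\mani$ of rank $0|2$ on $\proj2$ with $\Sym^2\cF_\mani\cong\cO_{\proj2}(-3)$, and from a class $\omega\in H^1(\cT_{\proj2}\otimes\Sym^2\cF_\mani)$, represented by a cocycle $(\omega_{ij})$. The sheaf $\cO_\mani$ is glued from the algebras
\begin{equation}\label{charts}
\cO_\mani|_{\cU_i}=(\cO_{\proj2}\oplus\cF_\mani\oplus\Sym^2\cF_\mani)|_{\cU_i}
\end{equation}
along the automorphisms $(a_0,a_1,a_2)\mapsto(a_0,a_1,a_2+\omega_{ij}(a_0))$. By GAGA \cite{Serre}, a holomorphic vector bundle on $\proj2$ is algebraic, with the same cohomology in both categories. Hence we may take $\cF_\mani$ algebraic and the $\omega_{ij}$ regular, and speak of regular sections on $\mani$. Through \eqref{charts}, each $\Sym^k\cT_\mani|_{\cU_i}$ is an ordinary algebraic vector bundle on the affine plane $\cU_i$.

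In local coordinates $z_1,z_2|\theta_1,\theta_2$ one has
\begin{equation}\label{local}
\Sym\,\cT_\mani=\cO_{\proj2}[\partial_{z_1},\partial_{z_2}]\otimes{\textstyle\bigwedge}[\theta_1,\theta_2,\partial_{\theta_1},\partial_{\theta_2}].
\end{equation}
In degree $k\geq1$ there are $(k+1)+(k-1)$ even monomials and $2k$ odd monomials in the four derivations, so $\Sym^k\cT_\mani$ has rank $2k|2k$ over $\cO_\mani$. Let $\cN\subset\Sym\,\cT_\mani$ be the ideal generated by all odd sections. Locally it is generated by the four odd variables in \eqref{local}. Dividing by it therefore gives a surjection of graded algebras
\begin{equation}\label{rho}
\rho:\Sym\,\cT_\mani\longrightarrow\Sym\,\cT_{\proj2},\qquad\ker\rho=\cN,\qquad\cN^5=0.
\end{equation}
Since $\cU_i$ is affine, $\rho$ is also surjective on regular sections over $\cU_i$.

\medskip
\noindent\emph{Notation.} On each chart $\cU_i$, with its standard affine coordinates $z_1,z_2$, we fix two finite lists.
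\begin{itemize}
\item The \emph{basic functions} are $1,z_1,z_2$ and a finite set of generators of the $\mathbb{C}[z_1,z_2]$-module of regular sections of $\cF_\mani$ over $\cU_i$. Near any point of $\cU_i$, this list contains a system of local coordinates of $\mani$.
\item The \emph{basic fields} are two even regular vector fields $D_1,D_2$ with $\rho(D_1)=\partial_{z_1}$ and $\rho(D_2)=\partial_{z_2}$, and a finite set of homogeneous generators of the $\mathbb{C}[z_1,z_2]$-module of regular vector fields on $\mani|_{\cU_i}$ killed by $\rho$. This list generates $\cT_\mani$ over $\cU_i$.
\end{itemize}

\section{Global Sections and the Embedding of $\proj2_\omega(\cF_\mani)$}\label{sec:embedding}

\subsection{Maps to super Grassmannians}
Let $V$ be a finite-dimensional vector superspace. The super Grassmannian $G=G(a|b,V)$ parametrises the quotients of $V$ of dimension $a|b$, or equivalently the subspaces of $V^\ast$ of that dimension. It carries a universal quotient $V\otimes\cO_G\to\cQ$, and we write $\widehat v$ for the section of $\cQ$ given by $v\in V$. We only use its universal property \cite[Chapter 4, \S3]{Manin}: a surjection $V\otimes\cO_\mani\to\cE$ onto a locally free sheaf of rank $a|b$ is the pull-back of the universal quotient under a unique morphism $\Phi:\mani\to G$. In particular, the point $\Phi(x)$ determines which elements of $V$ have value zero at $x$.

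\subsection{The theorem and its proof}
The space $H^0(\Sym^k\cT_\mani)$ is finite-dimensional, because the $\cJ_\mani$-adic filtration of $\Sym^k\cT_\mani$ is finite and its quotients are vector bundles on $\proj2$. The result to be proved is the following.

\begin{theorem}[Cacciatori--Noja--Re]\label{main}
Let $\mani=\proj2_\omega(\cF_\mani)$. For every sufficiently large $k$, setting $V=H^0(\Sym^k\cT_\mani)$, the evaluation map $V\otimes\cO_\mani\to\Sym^k\cT_\mani$ is surjective, and the associated morphism
\[
\Phi_k:\mani\longrightarrow G(2k|2k,V)
\]
is an embedding.
\end{theorem}

\noindent All the sections we need come from one lemma.

\begin{lemma}[Long products extend]\label{extend}
For every sufficiently large $k$ the following holds on each chart $\cU_i$. If $f$ is a basic function and $\mu$ is a product of $k$ basic fields, repetitions allowed, then $f\mu$ extends to a global section of $\Sym^k\cT_\mani$ whose value is zero at every point outside $\cU_i$.
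\end{lemma}

\begin{proof}
Let $j\neq i$. Exchanging $z_1$ and $z_2$ if necessary, the affine coordinates of $\cU_j\subset\proj2$ are $t=1/z_1=X_i/X_j$ and $u=z_2/z_1$. On $\proj2$ the chain rule gives
\begin{equation}\label{chain}
\partial_{z_1}=-t\,(t\partial_t+u\partial_u),\qquad\partial_{z_2}=t\,\partial_u.
\end{equation}
Let $S$ be the algebra of regular sections of $\Sym\,\cT_\mani$ over $\cU_j$, and let $N\subset S$ be the kernel of $\rho$. We view $t$ as an even, hence central, element of $S$ through \eqref{charts} for $\cU_j$. The regular sections over $\cU_i\cap\cU_j$ form the algebra $S[t^{-1}]\supset S$, and the kernel of $\rho$ on it is $N[t^{-1}]$.

If $D$ is a basic field of $\cU_i$, then $\rho(D)$ is $\partial_{z_1}$, $\partial_{z_2}$ or $0$. By \eqref{chain} and the surjectivity of $\rho$ over $\cU_j$, we have $\rho(D)=t\rho(D')$ for some $D'\in S$, that is, $D-tD'\in N[t^{-1}]$. As our lists are finite, there is one integer $c\geq0$ such that
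\begin{equation}\label{poles}
D\in tS+t^{-c}N,\qquad f\in t^{-c}S
\end{equation}
for all pairs $i\neq j$, all basic fields $D$ of $\cU_i$ and all basic functions $f$ of $\cU_i$.

Now let $k\geq5c+5$, write each factor of $\mu$ as in \eqref{poles}, and expand the product. A term with $p$ factors from $t^{-c}N$ and $k-p$ factors from $tS$ lies in $t^{k-p(c+1)}N^p$. By \eqref{rho} it is zero unless $p\leq4$. Therefore
\[
f\mu\in t^{-c}\,t^{k-4(c+1)}S=t^{k-5c-4}S\subset tS.
\]
So $f\mu$ extends over $\cU_j$, with value zero at the points of $\cU_j\setminus\cU_i=\{t=0\}$. The extensions for the two choices of $j$ coincide on the dense open set $\cU_0\cap\cU_1\cap\cU_2$. Being sections of a vector bundle, they coincide on their whole overlap, and we obtain a global section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k$ as in Lemma \ref{extend}. The products of $k$ basic fields of $\cU_i$ generate $\Sym^k\cT_\mani$ over $\cU_i$, and they extend to elements of $V$. Hence the evaluation map is surjective and $\Phi_k$ is defined.

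Fix a point $x$ and a chart $\cU_i$ containing it, and put $s=D_1^k$. By the lemma, we may regard $s$, and $fs$ for each basic function $f$, as elements of $V$. The value of $s$ is zero outside $\cU_i$. It is non-zero at every point of $\cU_i$, because $\rho(s)=\partial_{z_1}^k$.

Suppose that $\Phi_k(y)=\Phi_k(x)$, so that the same elements of $V$ vanish at $x$ and at $y$. Then $s(y)\neq0$, whence $y\in\cU_i$. For $a=1,2$ the section $z_as-z_a(x)s$ vanishes at $x$, hence at $y$, and this gives $z_a(y)=z_a(x)$. Thus $y=x$.

Finally, the even section $\widehat s$ of $\cQ$ has non-zero value at $\Phi_k(x)$. Near that point there is therefore an even linear form $\ell:\cQ\to\cO_G$ with $\ell(\widehat s\,)=1$. For each basic function $f$ we find, near $x$,
\[
\Phi_k^\sharp\big(\ell(\widehat{fs})\big)=(\Phi_k^\ast\ell)(fs)=f\cdot(\Phi_k^\ast\ell)(s)=f.
\]
So a full system of even and odd coordinates at $x$ is pulled back from the super Grassmannian, and $d\Phi_k$ is injective at $x$.
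\end{proof}

\begin{remark}\label{effective}
The theorem holds for all $k\geq5c+5$, where $c\geq0$ is any integer satisfying \eqref{poles}. Such a $c$ can be read off by rewriting the basic fields and functions of each chart in the other two. The original argument gives no estimate for $k$, as its authors point out in \cite[\S6]{CNR}.
\end{remark}

\begin{remark}
The condition $\Sym^2\cF_\mani\cong\cO_{\proj2}(-3)$ was never used. The same proof applies to any supermanifold of dimension $n|m$ over $\proj n$, $n\geq1$, that is glued by regular maps from split algebraic models on the standard charts. In that case $\cN^{2m+1}=0$, the bound becomes $k\geq(2m+1)(c+1)$, and $2k|2k$ is replaced by the rank of $\Sym^k\cT_\mani$.
\end{remark}

\section{The Bound for Decomposable Fermionic Sheaves}\label{sec:example}

When $\cF_\mani$ is a sum of invertible sheaves, the coordinates and the coordinate vector fields can serve as our two lists, and the bound is easily computed.

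\begin{prop}[Decomposable case]
Let $\mani=\proj2_\omega(\cF_\mani)$ with $\cF_\mani=\Pi\cO_{\proj2}(d)\oplus\Pi\cO_{\proj2}(-d-3)$ and $d\geq-1$. Then $\Phi_k$ is an embedding for all $k\geq5d+20$. For $1\leq k\leq d$ the evaluation map is not surjective.
\end{prop}

\begin{proof}
We use the representative of $\omega$ found in \cite[\S3]{CNR}, namely $\omega_{ij}=\lambda\,\partial_{X_l}/(X_iX_j)$, where $\lambda\in\mathbb{C}$ and $(i,j,l)$ is a cyclic permutation of $(0,1,2)$. Let $\theta_1,\theta_2$ and $\eta_1,\eta_2$ be the standard frames of $\cF_\mani$ on $\cU_i$ and on $\cU_j$. For any $i\neq j$, up to the order of $z_1,z_2$ and the sign of $\lambda$, the change of coordinates is
\[
z_1=\frac1t,\qquad z_2=\frac ut+\lambda\frac{\eta_1\eta_2}{t^2},\qquad\theta_1=t^d\eta_1,\qquad\theta_2=t^{-d-3}\eta_2.
\]
The coordinate vector fields of $\mani|_{\cU_i}$ then become
\begin{align*}
\partial_{z_1}&=-t\big(t\partial_t+u\partial_u-d\,\eta_1\partial_{\eta_1}+(d+3)\eta_2\partial_{\eta_2}\big)+\lambda\eta_1\eta_2\partial_u,\\
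\partial_{z_2}&=t\partial_u,\\
\partial_{\theta_1}&=t^{-d}\partial_{\eta_1}-\lambda t^{-d-1}\eta_2\partial_u,\\
\partial_{\theta_2}&=t^{d+3}\partial_{\eta_2}+\lambda t^{d+2}\eta_1\partial_u.
\end{align*}
Thus \eqref{poles} holds with $c=d+3$, and Remark \ref{effective} gives the first claim.

For the second, the restriction of $\cT_\mani$ to $\proj2$ has even part $\cT_{\proj2}$ and odd part $\cF_\mani^\ast$. Up to parity, $\Sym^{k-1}\cT_{\proj2}\otimes\cO_{\proj2}(-d)$ is therefore a direct summand of the restriction of $\Sym^k\cT_\mani$. On a line $L$, the bundle $\cT_{\proj2}|_L$ surjects onto the normal bundle $\cO_L(1)$, so this summand surjects onto $\cO_L(k-1-d)$. The latter has no non-zero sections when $k\leq d$.
\end{proof}

\begin{remark}
In particular, the threshold in Theorem \ref{main} cannot be chosen independently of $\cF_\mani$, and in this family it grows linearly with $d$. We do not claim that the constants in $5d+20$ are optimal.
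\end{remark}

\end{document}
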